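\documentclass[12pt]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}
\usepackage[left=3.2cm, marginratio=1:1]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\Lie}{{\rm Lie}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Diff}{{\rm Diff}}
\newcommand{\Isom}{{\rm Isom}}

\begin{document}

\title[Ergodicity and Lie centralizers]{A short proof that ergodicity is equivalent to Lie centralizer for affine systems}
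\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Damjanovi\'c, Wilkinson, Wu and Xu proved that an affine diffeomorphism $f$ of a compact homogeneous space is ergodic exactly when its smooth centralizer is a finite-dimensional Lie group, and that otherwise the centralizer contains a copy of $C_c^\infty((0,1),\RR)$. We give a short, self-contained proof of both directions. A connectedness argument, used twice, replaces Dani's suspension and Moore's theorem on the Mautner phenomenon. A linear recurrence along one dense orbit replaces the spectral analysis of the ergodic case. No structure theory of Lie groups is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The question behind this note is the following: {\em Why should ergodicity of an affine map decide whether its symmetries form a Lie group?} The symmetries of a diffeomorphism $f$ of a closed manifold $X$ are the elements of its {\em smooth centralizer}
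\[
\cZ^\infty(f):=\{h\in\Diff^\infty(X): hf=fh\},
\]
a closed subgroup of $\Diff^\infty(X)$ in the $C^\infty$ topology.

Walters \cite{Wa} found ergodic affine maps of tori that commute with non-affine diffeomorphisms, so the affine group alone does not answer the question. Damjanovi\'c, Wilkinson, Wu and Xu showed in \cite[Theorem B]{DWWX1} that the centralizer of an ergodic affine map is nevertheless a Lie group. They recently established the converse in \cite{DWWX2}.

Both halves of this equivalence have so far depended on the ergodic theory of homogeneous flows. The ergodic half in \cite{DWWX1}, like its variants in \cite{Zhang} and \cite[Section 4.2]{DWWX2}, studies a twisted invariance equation by spectral methods and needs the smoothness of measurable eigenfunctions. The converse has two proofs in \cite{DWWX2}. Each begins by suspending a power of $f$ to a homogeneous flow, following Dani \cite{Dani}, and applying Moore's theorem \cite{Moore} to obtain a smooth invariant function. For flows, such a function had been found by Brezin--Moore \cite{BM}.

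We prove the equivalence without using any of these results. Apart from basic facts about manifolds, Lie groups and $L^2$ spaces, the only theorem we quote is that of Myers--Steenrod on isometry groups.

\subsection{Main results on ergodicity and Lie centralizers}

Throughout, $G$ is a connected Lie group and $X=G/B$ is a compact homogeneous space with a $G$-invariant probability measure $\mu$. As in \cite{DWWX2}, the action of $G$ on $X$ is taken to be effective. An {\em affine diffeomorphism} is a map
\[
f(gB)=a\Phi(g)B,\qquad\text{where } a\in G,\quad \Phi\in{\rm Aut}(G),\quad \Phi(B)=B.
\]
Such a map preserves $\mu$, because the $G$-invariant probability measure is unique.

\begin{maintheorem}\label{T:main}
For an affine diffeomorphism $f$ of $X$, the following are equivalent:
\begin{enumerate}
\item $f$ is ergodic with respect to $\mu$;
\item $f$ has a dense orbit;
\item $\cZ^\infty(f)$, with the $C^\infty$ topology, is a finite-dimensional Lie group;
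\item there is no continuous injective homomorphism
\[
(C_c^\infty((0,1),\RR),+)\to\cZ^\infty(f).
\]
\end{enumerate}
\end{maintheorem}

The equivalence of (1) and (3) is the main theorem of \cite{DWWX2}. That theorem adds that a non-ergodic $f$ has a continuously immersed copy of $C_c^\infty((0,1),\RR)$ or of $\Diff_c^\infty((0,1))$ in its centralizer, and its strengthened form says that the first group always occurs. This is the equivalence of (1) and (4). On the way we also reprove the density theorem of \cite{DWWX2}.

\begin{maintheorem}\label{T:density}
Every $f$-invariant function in $L^2(X)$ is an $L^2$ limit of smooth $f$-invariant functions.
\end{maintheorem}

We do not treat Lipschitz centralizers or the non-homogeneous applications in \cite{DWWX2}.

\subsection{Organization and strategy of proof}

In Section \ref{S:functions}, we prove Theorem \ref{T:density}. The $G$-orbit of an invariant function $u\in L^2(X)$ is a manifold, on which $f$ acts preserving the $L^2$ distance. A connectedness argument on this orbit, and then on a Lie algebra, shows that the linear part of $f$ is orthogonal modulo a normal subgroup fixing $u$. Convolving $u$ with a radial bump function therefore makes it smooth and keeps it invariant.

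In Section \ref{SS:nonerg}, we turn a nonconstant smooth invariant function into a large commuting family of invariant vector fields.

In Section \ref{SS:erg}, we treat the ergodic case. If $p$ is the characteristic polynomial of the linear part of $f$, the centralizer preserves the space of vector fields killed by $p(f_*)$. One dense orbit makes this space finite-dimensional, and the centralizer then becomes a closed group of isometries.

\subsection{Acknowledgement of sources}

The two simplifications offered here are the proof of Proposition \ref{P:mautner} and the use of $\ker p(f_*)$ in Lemma \ref{L:recurrence}. We have not seen either argument elsewhere.

The statement of Proposition \ref{P:mautner} is a known form of the Mautner phenomenon; see Moore \cite{Moore} for one-parameter subgroups and Wang \cite{Wang} for automorphisms. Exploiting the invariance of $\|gu-u\|$ is standard in that subject; see, for example, Margulis \cite{Margulis}. Lemma \ref{L:trap} is the classical Lyapunov stability argument, which also underlies the theorem of van Dantzig--van der Waerden \cite{vDvdW} on isometry groups. Smoothing by convolution goes back to G\aa rding.

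Section \ref{SS:nonerg} is a condensed version of the arguments for \cite[Lemma 3.7 and Proposition 3.1]{DWWX2}, and its ideas belong to that paper. The device in Lemma \ref{L:isometry}, an isometric action on the product of $X$ with a cone of metrics, is adapted from \cite[Proposition 4.4]{DWWX2}. All of these steps are proved in full below.

\section{Smooth invariant functions}\label{S:functions}

\subsection{Notation}

Write $\fg=\Lie(G)$. Let $\alpha(g)=a\Phi(g)a^{-1}$, and let $A=D\alpha\in\GL(\fg)$ be the {\em linear part} of $f$. Each $v\in\fg$ defines a vector field $\hat v(x)=\frac{d}{dt}\big|_{t=0}\exp(tv)x$ on $X$, and these fields span every tangent space. We have
\begin{equation}\label{E:equiv}
f(gx)=\alpha(g)f(x),\qquad\text{and hence}\qquad f_*\hat v=\widehat{Av}.
\end{equation}
For a function $\phi$ on $X$, put $(g\phi)(x)=\phi(g^{-1}x)$ and $U\phi=\phi\circ f^{-1}$. Then $G$ acts continuously on $L^2(X)$ by isometries, $U$ is an isometry, and
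\begin{equation}\label{E:U}
U(g\phi)=\alpha(g)\,U\phi .
\end{equation}

We use the following standard fact twice.

\begin{lemma}\label{L:analytic}
Let a connected Lie group $L$ act effectively on $Y=L/S$. If the vector field of $v\in\Lie(L)$ vanishes on a nonempty open subset of $Y$, then $v=0$.
\end{lemma}

\begin{proof}
The field vanishes at $gS$ if and only if $\Ad(g^{-1})v\in\Lie(S)$. This condition is analytic in $g$, so it holds for all $g$ once it holds on an open set. Then $\exp(\RR v)$ acts trivially on $Y$, and $v=0$.
\end{proof}

\subsection{The Mautner phenomenon by connectedness}

We begin with a topological lemma.

\begin{lemma}\label{L:trap}
Let $T$ be a homeomorphism of a manifold $Y$. Let $\beta\colon Y\to[0,\infty)$ be a continuous $T$-invariant function that vanishes at exactly one point $o$. Then $o$ has a relatively compact open neighborhood $\Omega$ with $T\Omega=\Omega$.
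\end{lemma}

\begin{proof}
Take a compact neighborhood $C$ of $o$, and $\delta>0$ such that $\beta\geq\delta$ on $\partial C$. Let $\Omega$ be the connected component of $o$ in the open set $\{\beta<\delta\}$. Since $T$ preserves this set and fixes $o$, we have $T\Omega=\Omega$. Since $\Omega$ is connected and misses $\partial C$, it lies in $C$.
\end{proof}

\begin{proposition}\label{P:mautner}
Let $u\in L^2(X)$ satisfy $Uu=u$. Then $u$ is fixed by a closed normal subgroup $N$ of $G$ such that $\alpha(N)=N$ and $A$ preserves an inner product on $\fg/\fn$, where $\fn=\Lie(N)$.
\end{proposition}

\begin{proof}
Let $H$ be the stabilizer of $u$ in $G$, a closed subgroup. Give $Y=G/H$ its manifold topology, and let $N\subseteq H$ be the kernel of the action of $G$ on $Y$. The function
\[
d(gH,g'H):=\|gu-g'u\|_{L^2}
\]
is continuous on $Y\times Y$ and vanishes exactly on the diagonal. By \eqref{E:U}, we have $U(gu)=\alpha(g)u$. Hence $\alpha(H)=H$ and $\alpha(N)=N$, and the homeomorphism $T(gH)=\alpha(g)H$ of $Y$ preserves $d$.

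Apply Lemma \ref{L:trap} to the function $d(\,\cdot\,,eH)$ on $Y$. It gives a nonempty open set $\Omega\subseteq Y$ with compact closure and $T\Omega=\Omega$.

The group $G/N$ acts effectively on $Y$. For $v$ in its Lie algebra $\fg/\fn$, put
\[
\beta(v):=\max\big\{d(\exp(tv)y,\,y):\ t\in[0,1],\ y\in\overline\Omega\big\}.
\]
This function is continuous because $\overline\Omega$ is compact. It is $A$-invariant because $T$ preserves $d$ and $\overline\Omega$, and $T(\exp(tv)y)=\exp(tAv)\,Ty$. If $\beta(v)=0$, then the vector field of $v$ vanishes on $\Omega$, so $v=0$ by Lemma \ref{L:analytic}.

Now apply Lemma \ref{L:trap} to $\beta$ on $\fg/\fn$. It gives a bounded $A$-invariant neighborhood of $0$. Thus the powers $A^n$, $n\in\ZZ$, lie in a compact subgroup of $\GL(\fg/\fn)$, and such a subgroup preserves an inner product.
\end{proof}

\subsection{Proof of Theorem \ref{T:density}}

Let $u\in L^2(X)$ be $f$-invariant, and take $N$ and the inner product on $\fg/\fn$ from Proposition \ref{P:mautner}. Since $N$ fixes $u$, the function $gu$ is well defined for $g\in G/N$. Let $\eta\geq0$ be a smooth radial function on $\fg/\fn$ with integral $1$, supported in the ball of radius $\epsilon$. Define
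\[
\Psi:=\int_{\fg/\fn}\eta(v)\,\exp(v)u\;dv\ \in L^2(X).
\]
By continuity of the action, $\Psi\to u$ in $L^2(X)$ as $\epsilon\to0$. Since $A$ is orthogonal on $\fg/\fn$,
\[
U\Psi=\int_{\fg/\fn}\eta(v)\,\exp(Av)u\;dv=\Psi .
\]

It remains to see that $\Psi$ is smooth. Near the identity, the exponential map of $G/N$ is a diffeomorphism and the submersion $G\to G/N$ is a product projection. So for small $\epsilon$ the measure $\exp_*(\eta\,dv)$ on $G/N$ is the image of a measure $\kappa(g)\,dg$ on $G$, where $\kappa\in C_c^\infty(G)$ and $dg$ is a left Haar measure. Therefore, for almost every $h\in G$,
\[
\Psi(hB)=\int_G\kappa(g)\,u(g^{-1}hB)\,dg=\int_G\kappa(hg)\,u(g^{-1}B)\,dg .
\]
The last expression is smooth in $h$, because $g\mapsto u(g^{-1}B)$ is locally integrable. This smooth representative of $\Psi$ is $f$-invariant almost everywhere, hence everywhere. \qed

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

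\subsection{The non-ergodic case}\label{SS:nonerg}

We first pass from an invariant function to an invariant vector field.

\begin{lemma}\label{L:field}
Let $\Psi\colon X\to\RR$ be smooth, nonconstant and $f$-invariant. Then there are a smooth vector field $\xi$ with $f_*\xi=\xi$ and a point $x$ at which $\xi(x)\neq0$ and $d\Psi_x\neq0$.
\end{lemma}

\begin{proof}
Extend $v\mapsto\hat v$ linearly to $\fg_\CC$, and let $E=\{\hat v\Psi:v\in\fg_\CC\}$ be the resulting space of derivatives of $\Psi$. It is nonzero, as $\Psi$ is nonconstant. By \eqref{E:equiv}, we have $U(\hat v\Psi)=\widehat{Av}\,\Psi$, so $(E,U)$ is a quotient of $(\fg_\CC,A)$. Any eigenvalue $\lambda$ of $U|_E$ is thus an eigenvalue of $A$, and $|\lambda|=1$ because $U$ is an isometry. Choose nonzero $\psi\in E$ and $w\in\fg_\CC$ with $U\psi=\lambda\psi$ and $Aw=\lambda w$. Then
\[
f_*(\overline\psi\,\hat w)=\overline{U\psi}\;\widehat{Aw}=\overline\psi\,\hat w .
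\]
By Lemma \ref{L:analytic}, there is a point $x$ of the open set $\{\psi\neq0\}$ with $\hat w(x)\neq0$. Here $d\Psi_x\neq0$, since $\psi$ is a derivative of $\Psi$. Take for $\xi$ the real or the imaginary part of $\overline\psi\,\hat w$.
\end{proof}

\begin{proposition}\label{P:nonerg}
If $f$ is not ergodic, there is a continuous injective homomorphism $\iota\colon C_c^\infty((0,1),\RR)\to\cZ^\infty(f)$.
\end{proposition}

\begin{proof}
Theorem \ref{T:density} provides a nonconstant smooth invariant function $\Psi\colon X\to\RR$. Let $\xi$ be given by Lemma \ref{L:field}. The set $\Psi(\{\xi\neq0\})$ contains an interval. After an affine rescaling of $\Psi$, we may assume that it contains $[-1,1]$.

For $n\geq1$, choose a nonzero $\chi_n\in C^\infty(\RR,\RR)$ supported in $I_n=(\frac1{n+1},\frac1n)$ with $\|\chi_n\|_{C^n}\leq2^{-n}$. Let $(t_n)$ be a dense sequence in $(0,1)$. For $\rho\in C_c^\infty((0,1),\RR)$, set
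\[
F_\rho:=\sum_{n\geq1}\rho(t_n)\chi_n,\qquad \xi_\rho:=F_\rho(\Psi)\,\xi .
\]
The series converges in every $C^k$ norm, with $\|F_\rho\|_{C^k}\leq C_k\|\rho\|_{C^0}$. So $\rho\mapsto\xi_\rho$ is a continuous linear map into the smooth $f$-invariant vector fields. It is injective: if $\xi_\rho=0$, then $F_\rho=0$ on $[-1,1]$, so $\rho$ vanishes at every $t_n$. Its values commute, since
\[
[\xi_\rho,\xi_\sigma]=(F_\rho F_\sigma'-F_\sigma F_\rho')(\Psi)\cdot(\xi\Psi)\cdot\xi=0 .
\]
Indeed, $F_\rho$ and $F_\sigma$ are multiples of $\chi_n$ on each $I_n$, and both vanish elsewhere.

Let $\iota(\rho)$ be the time-one map of $\xi_\rho$. By the above, $\iota$ is a continuous homomorphism into $\cZ^\infty(f)$. Suppose that $\iota(\rho)=\id$. Then the flow of $\xi_\rho$ is a circle action, so it preserves a Riemannian metric, obtained by averaging. It also fixes the nonempty open set $\{\Psi<0\}$ pointwise. An isometry of a connected manifold that fixes a nonempty open set pointwise is the identity. Hence $\xi_\rho=0$, and $\rho=0$.
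\end{proof}

\subsection{The ergodic case}\label{SS:erg}

Only a dense orbit is needed here.

\begin{lemma}\label{L:recurrence}
If $f$ has a dense orbit, then $\cZ^\infty(f)$ preserves a finite-dimensional space $V$ of smooth vector fields that spans every tangent space of $X$.
\end{lemma}

\begin{proof}
Let $p(t)=\sum_{j=0}^mc_jt^j$ be the characteristic polynomial of $A$, so that $c_0c_m\neq0$. Let $V$ be the kernel of $p(f_*)$ on smooth vector fields. It is preserved by $h_*$ whenever $h$ commutes with $f$. By \eqref{E:equiv} and the Cayley--Hamilton theorem, it contains $\hat v$ for all $v\in\fg$, so it spans every tangent space.

Let $x_0$ have a dense orbit. For $\xi\in V$, the vectors
\[
y_n:=(f_*^n\xi)(x_0)=Df^n\big(\xi(f^{-n}x_0)\big)\in T_{x_0}X,\qquad n\in\ZZ,
\]
satisfy the recurrence $\sum_jc_jy_{n+j}=0$. If $y_0=\dots=y_{m-1}=0$, then all $y_n$ vanish. In that case $\xi$ vanishes on the orbit of $x_0$, so $\xi=0$. Hence $\dim V\leq m\dim X$.
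\end{proof}

The Myers--Steenrod theorem \cite{MS} (see also \cite[Chapter VI, Theorem 3.4]{KN}) states that {\em the isometry group of a connected Riemannian manifold $M$, with the compact-open topology, is a Lie group acting smoothly on $M$.}

\begin{lemma}\label{L:isometry}
Let $Z$ be a closed subgroup of $\Diff^\infty(X)$ that preserves a finite-dimensional space $V$ of smooth vector fields spanning every tangent space. Then $Z$ is a finite-dimensional Lie group.
\end{lemma}

\begin{proof}
Let $\cP$ be the open convex cone of inner products on $V$, with the $\GL(V)$-invariant Riemannian metric $\langle S,S'\rangle_q=\tr(q^{-1}Sq^{-1}S')$. For $x\in X$ and $q\in\cP$, the surjection $\ev_x\colon V\to T_xX$ induces the quotient Euclidean norm
\[
|y|_{x,q}:=\min\{|\xi|_q:\ \xi\in V,\ \xi(x)=y\}
\]
on $T_xX$. It depends smoothly on $(x,q)$, its dual form being $\ev_x\,q^{-1}\ev_x^*$. The orthogonal sum of these two metrics makes $M=X\times\cP$ a connected Riemannian manifold.

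For $h\in Z$, let $h_*q$ be the inner product for which $h_*\colon(V,q)\to(V,h_*q)$ is isometric. Since $(h_*\xi)(hx)=Dh(\xi(x))$, the map
\[
\widetilde h(x,q):=(hx,\,h_*q)
\]
is an isometry of $M$. Thus $h\mapsto\widetilde h$ is a continuous injective homomorphism from $Z$ to $\Isom(M)$.

Suppose that $\widetilde h_n\to\theta$ in $\Isom(M)$. As this Lie group acts smoothly, $\widetilde h_n^{\pm1}\to\theta^{\pm1}$ with all derivatives on compact sets. Restricting to a slice $X\times\{q\}$ and projecting to $X$, we see that $h_n$ and $h_n^{-1}$ converge in $C^\infty$. So $h_n\to h$ for some $h\in Z$, and $\widetilde h=\theta$. Therefore $h\mapsto\widetilde h$ is a homeomorphism onto a closed subgroup of $\Isom(M)$, and $Z$ is a Lie group.
\end{proof}

\subsection{Completion of the proof}

Since $\mu$ has full support, an ergodic $f$ has a dense orbit, so (1) implies (2). Lemmas \ref{L:recurrence} and \ref{L:isometry} show that (2) implies (3). A homomorphism as in (4) would restrict to continuous injections $\RR^k\to\cZ^\infty(f)$ for every $k$. By invariance of domain, no finite-dimensional Lie group admits these, so (3) implies (4). Finally, (4) implies (1) by Proposition \ref{P:nonerg}. \qed

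\end{document}
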